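\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref,tikz-cd}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Pet}{Pet}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PT}{\mathcal{P}(\mathcal{T})}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

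\title{A Joyal--Tierney theorem for twisted arrow categories of operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simplicial sets model $\infty$-categories and dendroidal sets model $\infty$-operads, without the extra simplicial direction of a Segal space. We show that this is a general property of the twisted arrow categories $\Tw(P)$ of operads. Under two combinatorial conditions on $P$, reduced presheaves of sets on $\Tw(P)$ model all homotopy coherent $P$-algebras. One proof covers monoids, commutative monoids, planar, symmetric, cyclic and modular operads, properads and PROPs. Under a slightly stronger condition, arbitrary presheaves of sets model complete Segal presheaves of spaces, and also complete 2-Segal presheaves. The main tool is a decomposition of the pullback of a degeneracy, which extends the triangulation of a prism.
\end{abstract}

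\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Burkin \cite{Burkin} attached to every operad $P$ a twisted arrow category $\Tw(P)$. He showed that $\Delta$, Segal's $\Gamma$ and the dendroidal category $\Omega$ arise in this way, and that $P$-algebras in sets are presheaves on $\Tw(P)$ satisfying a Segal condition. One of his stated aims was to understand why such categories appear in homotopy theory.

The categories $\Delta$ and $\Omega$ do more than carry Segal conditions. Their presheaves of \emph{sets} already present the homotopy theory that the Segal condition defines for presheaves of \emph{spaces}. For $\Delta$ this is the theorem of Joyal and Tierney \cite{JT}, and for $\Omega$ it is the theorem of Cisinski and Moerdijk \cite{CM}. It is not a formal property of Segal conditions: for the trivial operad it would say that every space is discrete. We find conditions on the operad $P$ from which it follows.

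\medskip

The conditions concern Burkin's \emph{petals}. Fix a set $\Pi$ of nullary operations, to be thought of as units. A petal of an operation $r$ is a way of obtaining $r$ by substituting a unit into an operation with one more input. A \emph{flag} of the petal is a way of producing it at an input or at the output of $r$. In $\Delta$ the petals of $[n]$ are its vertices. In $\Omega$ the petals of a tree are its edges, and the flags of an edge are its two ends. We call $P$ \emph{coherent} if the set of petals of $p\circ_i q$ is the homotopy pushout of the sets of petals of $p$ and of $q$. We call $P$ \emph{linked} if the sets of petals are finite and non-empty, and every petal of an operation of positive arity has at least two flags. We call it \emph{fully linked} if the last requirement also holds in arity zero.

A presheaf is \emph{reduced} if its value on every nullary operation is a point. Our first main result (\textbf{Theorem~\ref{thm:algebras}}) is the following.

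\begin{quote}\itshape
If $P$ is coherent and linked, then reduced presheaves of sets on $\Tw(P)$ have a model structure whose cofibrations are the monomorphisms and whose underlying $\infty$-category is the $\infty$-category $\Alg_P(\Sp)$ of $P$-algebras in spaces.
\end{quote}

The symmetric groups need not act freely on $P$. The hypotheses hold for the operads whose algebras are monoids, commutative monoids, and planar, symmetric and cyclic operads. They hold for the operads of modular operads, dioperads, properads and wheeled properads without scalars, and for the operads of PROPs and wheeled PROPs. They also pass to Baez--Dolan plus constructions. In each case the verification takes a few lines.

The second main result (\textbf{Theorem~\ref{thm:many}}) allows many objects.

\begin{quote}\itshape
If $P$ is coherent and fully linked, then presheaves of sets on $\Tw(P)$ have a model structure whose cofibrations are the monomorphisms and which is Quillen equivalent to complete Segal presheaves of spaces. The same holds for complete 2-Segal presheaves.
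\end{quote}

Here completeness is a single condition at each nullary operation. For $\Delta$ it is Rezk's condition \cite{Rezk}.

\medskip

The difficulty is that every such model structure must invert the trivial fibrations, which are defined by a lifting property that does not mention the operad. We show that the 2-Segal condition alone already inverts the trivial fibrations that are bijective on nullary operations (\textbf{Theorem~\ref{thm:trivial-fibrations}}). The proof constructs cylinders out of units. Each petal of $r$ gives a degeneracy $s:r'\to r$. Coherence implies that the pullback of a representable presheaf along $s$ is glued from representables along a tree (\textbf{Proposition~\ref{prp:prism}}). After a collapse, this makes the pullback $s^*X$ equivalent to $X$ for every presheaf $X$ over $r$. The flags of the petal are the sections of $s$, and two flags give the two ends of a cylinder on $X$.

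We do not describe the fibrant objects by horn filling conditions, and we do not claim that the hypotheses of the two main results are necessary. Proposition~\ref{prp:sharp} shows that the condition on flags cannot be dropped from Theorem~\ref{thm:trivial-fibrations}.

\paragraph{Related works.}
Comparisons between presheaves of sets and Segal presheaves of spaces have been proved one indexing category or one family at a time. Besides \cite{JT,CM}, there are such results for $\Theta_n$ \cite{Ara}, for opetopic algebras \cite{HL}, for cyclic operads \cite{DH}, and for 2-Segal spaces \cite{Feller}. Several of these works also describe the fibrant objects. Their proofs use the combinatorics or the monoidal structure of the category at hand. Our argument uses no tensor product, no Reedy structure and no description of the faces of an object.

The general theory of model structures on presheaves of sets is due to Cisinski \cite{Cisinski}. The use of sieves as an interval, and the reduction of our problem to a statement about trivial fibrations, are his ideas. Coherence is a homotopical form of Burkin's strong palatability \cite[\S3.4]{Burkin}, and it is modelled on Lurie's notion of a coherent $\infty$-operad \cite[\S3.3.1]{HA}. Proposition~\ref{prp:algebras} is the version for spaces of a theorem in \cite[\S3.1]{Burkin}. Its proof follows the Kan extension method of Chu and Haugseng \cite{CH}. For graph categories of generalized operads see the survey \cite{Hackney}, where PROPs are left as a question.

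\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} introduces the conditions on an operad and checks them in examples. Section~\ref{sec:segal} collects the Segal conditions. Section~\ref{sec:prisms} studies pullbacks of degeneracies, and Section~\ref{sec:trivial} applies this to trivial fibrations. Section~\ref{sec:model} contains the main results. The formal part of their proofs is in Appendix~\ref{sec:appendix}.

\paragraph{Notation and conventions.}
Operads are coloured symmetric operads in sets. We write $\T=\Tw(P)$, write $h_t$ for the presheaf represented by $t$, and write $\PT$ for the $\infty$-category of presheaves on $\T$ with values in the $\infty$-category $\Sp$ of spaces. Presheaves of sets are regarded as objects of $\PT$. A \emph{trivial fibration} is a map of presheaves of sets with the right lifting property with respect to all monomorphisms.

We use three standard facts \cite{HTT}. A pushout of presheaves of sets along a monomorphism is a pushout in $\PT$. Every presheaf is the colimit in $\PT$ of the representables over it. Colimits in $\PT$ are stable under base change. By the last two facts, a colimit preserving functor on $\PT$ inverts a map $X\to Y$ as soon as it inverts all its base changes along maps $h_t\to Y$.

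\section{Preliminaries}
\label{sec:prelim}

We recall the category $\Tw(P)$, define coherent and linked operads, and list examples.

\subsection{Twisted arrow categories}

We index the inputs of an operation $r$ by an arbitrary finite set $I(r)$. This changes the category of \cite[\S2.2]{Burkin} only by an equivalence, and it removes permutations from the notation.

The objects of $\T$ are the operations of $P$. A morphism $\varphi:t\to r$ is an expression
\[ r=u\circ_* t\big((v_i)_{i\in I(t)}\big). \]
It consists of a map $I(r)\to I(t)\sqcup\{*\}$ and of operations $v_i$ and $u$ for which the equality holds. The inputs of $v_i$ are the fibre over $i$. The inputs of $u$ are the fibre over $*$ and one distinguished input. We picture $\varphi$ as a tree with source vertex $t$, \emph{upper vertices} $v_i$ and \emph{lower vertex} $u$. The upper and lower vertices together are the \emph{outer vertices}.

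The composite of $\chi:w\to t$ and $\varphi:t\to r$ is obtained by substituting the tree of $\chi$ for the vertex $t$ and contracting the inner edges not adjacent to $w$. Thus:
\begin{equation}\label{eq:composition}
\parbox{0.85\textwidth}{the outer vertices of $\varphi\chi$ are the composites of certain trees; the vertices of these trees, taken together, are the outer vertices of $\varphi$ and of $\chi$, and their inner edges are the inputs and the output of $t$.}
\end{equation}

If $r$ is the composite of a tree of operations, then every vertex $w$ of the tree has a canonical morphism $w\to r$. The \emph{input map} $in_i:id_{c_i}\to r$ has lower vertex $r$ and an identity as upper vertex. The \emph{output map} $out:id_{c_0}\to r$ has upper vertex $r$ and an identity as lower vertex. Composable operations $p$ and $q$ give a \emph{composition square}
\begin{center}
\begin{tikzcd}
id_c \arrow[r,"out"] \arrow[d,"in_i"'] & q \arrow[d] \\
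p \arrow[r] & p\circ_i q.
\end{tikzcd}
\end{center}

A morphism is \emph{constant} if all its upper vertices are nullary, or equivalently if it factors through a nullary operation. The constant morphisms form a subpresheaf $h_r^0\subseteq h_r$. Let $k$ be the inclusion into $\T$ of the full subcategory of nullary operations.

\begin{lemma}\label{lem:constant}
The left Kan extension $k_!$ of presheaves of spaces takes presheaves of sets to presheaves of sets, and $k_!k^*h_r=h_r^0$. In particular $h^0_r$ is a colimit in $\PT$ of presheaves $h_q$ with $q$ nullary.
\end{lemma}
\begin{proof}
A morphism from $t$ to a nullary operation has nullary upper vertices $v_i$, and it factors uniquely through $t\to t(v_i)$. So every component of the comma category $t/k$ has an initial object, and $(k_!S)(t)=\coprod S(t(v_i))$, the sum being over the families of nullary operations composable with $t$. For $S=k^*h_r$ this is the set of constant morphisms $t\to r$.
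\end{proof}

\subsection{Petals and flags}

From now on $P$ comes with a set $\Pi$ of nullary operations. In \cite{Burkin} these are the operations of grading $(-1)$.

\begin{definition}
A \emph{petal} of $r$ is a morphism $\rho:\pi\to r$ with $\pi\in\Pi$. Equivalently, it is an operation $r'$ with inputs $I(r)\sqcup\{y\}$ together with $\pi\in\Pi$ such that $r'\circ_y\pi=r$. The canonical morphism $s_\rho:r'\to r$ is the \emph{degeneracy} at $\rho$. Petals form a functor $\Pet:\T\to Sets$.

A \emph{flag} of $r$ is an input or the output of $r$, of colour $c$, together with a petal of $id_c$. The input and output maps send flags of $r$ to petals of $r$. The flags sent to $\rho$ are the \emph{flags of $\rho$}.
\end{definition}

Let $T$ be a finite tree of operations with composite $r$. Define a graph $G(T)$ as follows. Its vertices, called \emph{nodes}, are the petals of the vertices of $T$. Each inner edge of $T$, of colour $c$, contributes one edge for every petal of $id_c$. This edge joins the images of that petal in the two adjacent operations. The canonical morphisms give a map from $G(T)$ to the discrete set $\Pet(r)$.

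\begin{definition}
The operad $P$ is \emph{coherent} if $\Pet$ sends composition squares to homotopy pushouts. In other words, for every tree $T$ with two vertices the fibres of $G(T)\to\Pet(r)$ are trees.

The operad $P$ is \emph{linked} if every operation has a finite non-empty set of petals, and every petal of an operation of positive arity has at least two flags. It is \emph{fully linked} if, in addition, every petal of a nullary operation has at least two flags.
\end{definition}

\begin{lemma}\label{lem:trees}
If $P$ is coherent, then for every tree $T$ the fibres of $G(T)\to\Pet(r)$ are trees.
\end{lemma}
\begin{proof}
The graph $G(T)$ is the homotopy colimit of the sets of petals of the vertices and inner edges of $T$. By coherence its homotopy type over $\Pet(r)$ does not change when an inner edge of $T$ is contracted. Contract all of them.
\end{proof}

\subsection{Examples}

\begin{example}[Graph-substitution operads]\label{ex:graphs}
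Consider the operads $uAs$, $iuAs$, $pOp$, $sOp_C$ and $cOp$ of \cite[\S1.1]{Burkin}. Consider also the operads of modular operads, dioperads, properads and wheeled properads, restricted to the colours with at least one leg. In all of them an operation is a connected graph with at least one leg, and composition is substitution into a vertex.

Let $\Pi$ consist of the edges without vertices. A petal of $r$ is a way of inserting a bivalent vertex into $r$. So it is an edge of $r$, with an orientation in the undirected cases. Each of the two ends of the edge lies at a vertex or is a leg, and these ends are its two flags. The fibre of $G(T)$ over an edge of $p\circ_iq$ is the chain of edges of $p$ and of $q$ from which that edge is glued. The chain cannot close up, since a connected graph with a leg contains no loop without vertices. So these operads are coherent and fully linked.
\end{example}

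\begin{example}[Central units]\label{ex:central}
Suppose that every operation has exactly one petal. Then $P$ is coherent. It is linked, since the petal of an operation of arity $n$ has $n+1$ flags. This applies to the operad $uCom$ of commutative monoids.

It also applies to the operads of PROPs and of wheeled PROPs. Their operations are graphs that need not be connected, and we let $\Pi$ consist of the empty graph. The only petal of $r$ adds an isolated vertex. Finally, for any operad $Q$ it applies to the operad whose algebras are pairs of a commutative monoid $R$ and a $Q$-algebra with an $R$-action for which all operations are multilinear.
\end{example}

\begin{example}[Decomposition morphisms]
Let $f:P_1\to P$ be a decomposition morphism, that is, a map of operads inducing a discrete fibration of twisted arrow categories \cite[\S3.3]{Burkin}. Put $\Pi_1=f^{-1}(\Pi)$. Then $\Pet(r)\cong\Pet(f(r))$ naturally in $r$, so $P_1$ inherits each of the three properties from $P$. This applies to the plus construction $(P,A)^+$ of any $P$-algebra $A$. In particular, for every operad $Q$ the operad of operads over $Q$ with the same colours is coherent and fully linked.
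\end{example}

\section{Segal conditions}
\label{sec:segal}

We state the conditions of \cite[\S3]{Burkin} for presheaves of spaces. Only one common consequence of them is used in the next two sections.

For $Z\in\PT$ let $Pl(Z)$ be the right Kan extension to $\T$ of the restriction of $Z$ to the full subcategory on $\Pi$.

\begin{definition}
A presheaf $Z\in\PT$ is
\begin{itemize}
\item \emph{single-object Segal} if the input maps induce $Z(r)\simeq\prod_{i\in I(r)}Z(id_{c_i})$ for all $r$;
\item \emph{Segal} if they induce
$Z(r)\simeq Pl(Z)(r)\times_{\prod_i Pl(Z)(id_{c_i})}\prod_i Z(id_{c_i})$ for all $r$;
\item \emph{2-Segal} if it sends all composition squares to pullbacks;
\item \emph{unital} if it sends the composition squares of $r'\circ_y\pi$, $\pi\in\Pi$, to pullbacks.
\end{itemize}
A map in $\PT$ is a \emph{unital equivalence} if it is inverted by $\Map(-,Z)$ for every unital $Z$.
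\end{definition}

The pullback in the Segal condition is the limit of $Z$ over the petals and inputs of $r$, as in \cite[\S3.2]{Burkin}. Each of the four conditions defines an accessible reflective subcategory of $\PT$.

\begin{proposition}\label{prp:unital}
Single-object Segal presheaves and 2-Segal presheaves are unital. If $P$ is coherent, then Segal presheaves are unital.
\end{proposition}
\begin{proof}
The first claim is immediate. Let $Z$ be Segal and let $r=r'\circ_y\pi$, where $y$ has colour $d$. The space $Pl(Z)(t)$ is the space of maps from $h_t$ to $Z$, both restricted to $\Pi$. By coherence, a composition square of representables restricts to a pushout over $\Pi$. So $Pl(Z)$ is 2-Segal. Also $Z(\pi)\simeq Pl(Z)(\pi)$. The Segal condition for $r'$ now gives
\[ Z(r')\times_{Z(id_d)}Z(\pi)\simeq\Big(Pl(Z)(r')\times_{Pl(Z)(id_d)}Pl(Z)(\pi)\Big)\times_{\prod Pl(Z)(id_{c_i})}\prod Z(id_{c_i}), \]
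with products over $i\in I(r)$. The bracket is $Pl(Z)(r)$, so the right side is $Z(r)$.
\end{proof}

\begin{proposition}\label{prp:algebras}
For every operad $P$, the $\infty$-category of single-object Segal presheaves is equivalent to $\Alg_P(\Sp)$.
\end{proposition}
\begin{proof}
Let $P^\otimes$ be the category of operators. Its objects are finite families of colours $c=(c_i)_{i\in I}$. By \cite[2.4.2.5]{HA}, $\Alg_P(\Sp)$ is the $\infty$-category of \emph{$P$-monoids}, the functors $M:P^\otimes\to\Sp$ for which the inert morphisms induce $M(c)\simeq\prod_iM(c_i)$. Let $f:\T^{op}\to P^\otimes$ send an operation to the family of its input colours, and a morphism to its upper vertices. The functor $f^*$ takes $P$-monoids to single-object Segal presheaves, and it is conservative on $P$-monoids.

Let $Z$ be single-object Segal. Its right Kan extension is $(f_*Z)(c)=\Map(N_c,Z)$, where $N_c(t)=\Hom(c,f(t))$. Let $j:\T_{in}\to\T$ be the wide subcategory of morphisms whose upper vertices are identities. Let $N'_c$ be the presheaf on $\T_{in}$ sending $r$ to the set of colour preserving injections $I(r)\to I$. A morphism $t\to r$ with upper vertices $v_i$ factors uniquely as $t\to t(v_i)$ followed by a morphism of $\T_{in}$. So the components of $t/j$ have initial objects, and they are indexed by the families $(v_i)$ up to renaming of inputs. It follows that $j_!N'_c=N_c$.

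The full subcategory of $\T_{in}$ on the identity operations is equivalent to the discrete set of colours. The morphisms of $\T_{in}$ from identity operations to $r$ are the input maps. So the single-object Segal condition says that $j^*Z$ is right Kan extended from this subcategory. Therefore
\[ (f_*Z)(c)\simeq\Map(N'_c,j^*Z)\simeq\prod_{i\in I}Z(id_{c_i}), \]
naturally with respect to inert morphisms. Thus $f_*Z$ is a $P$-monoid. The counit $f^*f_*Z\to Z$ is an equivalence on identity operations, and hence on all operations. So $f_*$ is a fully faithful right adjoint of a conservative functor, and it is an equivalence.
\end{proof}

\section{Degeneracies and prisms}
\label{sec:prisms}

In this section $P$ is coherent. We fix a petal $\rho:\pi\to r$ with degeneracy $s=s_\rho:r'\to r$, and we write $d$ for the output colour of $\pi$. For a presheaf $X$ over $h_r$ we put $s^*X=X\times_{h_r}h_{r'}$.

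\subsection{Lifts along a degeneracy}

Let $\varphi:t\to r$ be a morphism, and let $G(\varphi)$ be the graph of its tree. The petals of $t$ are its \emph{inner nodes}, and the petals of the outer vertices are its \emph{outer nodes}. Its edges are the flags of $t$, and each of them joins an inner node to an outer node. Let $\Theta(\varphi,\rho)$ be the part of $G(\varphi)$ lying over $\rho$. By Lemma~\ref{lem:trees} it is a tree.

Let $\tau$ be an inner node of $\Theta(\varphi,\rho)$, with degeneracy $s_\tau:t_\tau\to t$. Since $\varphi\tau=\rho$, there is a morphism $\varphi_\tau:t_\tau\to r'$ with the outer vertices of $\varphi$ and with an identity above the input $y$. It satisfies $s\varphi_\tau=\varphi s_\tau$.

\begin{lemma}\label{lem:lifts}
\begin{enumerate}
\item The lifts of $\varphi$ along $s$ correspond bijectively to the outer nodes of $\Theta(\varphi,\rho)$. In particular, the sections of $s$ correspond to the flags of $\rho$.
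\item Let $\chi:w\to t$ be a morphism, and let $\psi$ be the lift of $\varphi$ given by a petal $\omega$ of an outer vertex of $\varphi$. Then $\psi\chi$ is the lift of $\varphi\chi$ given by the image of $\omega$ in the corresponding outer vertex of $\varphi\chi$.
\item Let $\chi'$ be the lift of $\chi$ along $s_\tau$ given by a petal $\omega$ of an outer vertex of $\chi$. Then $\varphi_\tau\chi'$ is the lift of $\varphi\chi$ given by the image of $\omega$ in the corresponding outer vertex of $\varphi\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a morphism $\psi:t\to r'$ the input $y$ belongs to exactly one outer vertex $z'$. The composite $s\psi$ is obtained by replacing $z'$ with $z'\circ_y\pi$. So a lift of $\varphi$ amounts to an outer vertex $z$ of $\varphi$ and a petal $z'$ of $z$ such that the tree of $\varphi$, with $z$ replaced by $z'$, has composite $r'$. The last condition says that this petal lies over $\rho$. For $\varphi=id_r$ the outer vertices are identities, and their petals are the flags of $r$. This proves (1).

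In (2) and (3) the outer vertex of the composite that contains $y$ is computed by \eqref{eq:composition}. It is the composite of one of the trees described there, with one vertex $z$ replaced by its petal $z'$. This is the image of that petal under the canonical morphism.
\end{proof}

\subsection{The prism decomposition}

Regard the tree $\Theta=\Theta(\varphi,\rho)$ as a category, with one arrow from each edge to each of its two nodes. Define a diagram $D$ of presheaves over $h_t$, indexed by $\Theta$, as follows. An inner node $\tau$ goes to $h_{t_\tau}$, while outer nodes and edges go to $h_t$. An edge $e$ maps to its outer node by the identity. It is a flag of its inner node $\tau$, and it maps to $\tau$ by the corresponding section $a_e$ of $s_\tau$.

The diagram $D$ maps to $s^*h_t$. At an inner node $\tau$ the map is $(s_\tau,\varphi_\tau)$. At an outer node it is $(id_t,\psi)$, where $\psi$ is the corresponding lift of $\varphi$. These maps are compatible by Lemma~\ref{lem:lifts}(3) with $\chi=id_t$.

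\begin{proposition}\label{prp:prism}
The map $\colim_\Theta D\to s^*h_t$ is an equivalence in $\PT$.
\end{proposition}
\begin{proof}
Both sides lie over $h_t$. We compare their fibres over an element $\chi:w\to t$.

The fibre of the colimit is a graph $F$. It has one edge for each edge of $\Theta$, one node for each outer node of $\Theta$, and one node for each lift of $\chi$ along some $s_\tau$, where $\tau$ is an inner node of $\Theta$. By Lemma~\ref{lem:lifts}(1), the nodes of the last kind are the petals of the outer vertices of $\chi$ that lie over $\rho$. An edge $e$ joins its outer node in $\Theta$ to the lift $a_e\chi$. By Lemma~\ref{lem:lifts}(2), this lift is the image of $e$ in the outer vertex of $\chi$ that carries the relevant input or the output of $t$.

Let $T_0,T_1,\dots$ be the trees of \eqref{eq:composition}. We have just shown that $F$ is the part of $\coprod_l G(T_l)$ lying over $\rho$. By Lemma~\ref{lem:trees}, $F$ is equivalent to the set of petals of outer vertices of $\varphi\chi$ that lie over $\rho$. This is the set of lifts of $\varphi\chi$ along $s$, which is the fibre of $s^*h_t$ over $\chi$. By parts (2) and (3) of Lemma~\ref{lem:lifts}, this equivalence is the map in the statement.
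\end{proof}

\begin{example}
For $P=uAs$, take $s:[1]\to[0]$ and $t=[n]$. Then $\Theta$ is a path, and we obtain the decomposition of $\Delta^n\times\Delta^1$ into $n+1$ simplices. For $P=uCom$ the tree $\Theta$ is a star with one inner node, and $s^*h_t$ is representable.
\end{example}

\begin{corollary}\label{crl:collapse}
Let $X$ be a presheaf of sets over $h_r$, and let $K\subseteq X$ be a subpresheaf with $K(\pi)=X(\pi)$. Then the projection
\[ s^*X\sqcup_{s^*K}K\to X \]
is a unital equivalence.
\end{corollary}
\begin{proof}
Let $X_\rho$ be the fibre of $X(\pi)\to\Hom(\pi,r)$ over $\rho$. There is a square, natural in $X$,
\begin{center}
\begin{tikzcd}
X_\rho\times h_{id_d} \arrow[r] \arrow[d,"out"'] & s^*X \arrow[d] \\
X_\rho\times h_\pi \arrow[r] & X,
\end{tikzcd}
\end{center}
whose upper map is given at $x\in X_\rho$ by the pair $(x\circ out,\,in_y)$. We claim that the map from the pushout in $\PT$ to $X$ is a unital equivalence.

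All four corners preserve colimits in $X$, so we may take $X=h_t$, lying over $h_r$ by some $\varphi$. Then $X_\rho$ is the set of inner nodes of $\Theta(\varphi,\rho)$. The copy of $h_{id_d}$ indexed by $\tau$ maps to $s^*h_t$ through $in_y:h_{id_d}\to h_{t_\tau}$. By Proposition~\ref{prp:prism}, the pushout is the colimit of the diagram obtained from $D$ by replacing each $h_{t_\tau}$ with the pushout $h_{t_\tau}\sqcup_{h_{id_d}}h_\pi$ in $\PT$. The map from this pushout to $h_t$ is a unital equivalence, by definition. So the new diagram is unitally equivalent to the constant diagram $h_t$. Since $\Theta$ is contractible, the claim follows.

Apply the claim to $K$ and to $X$. The left columns of the two squares coincide, so the pasting law for pushouts gives the result.
\end{proof}

\subsection{Separation by sections}

A morphism $\varphi:t\to r$ is \emph{separated} if there are a petal $\rho$ of $r$ and sections $a,b$ of $s_\rho$ with $a\varphi\neq b\varphi$. The morphisms that are not separated form a subpresheaf $N_r\subseteq h_r$.

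\begin{lemma}\label{lem:separation}
If $P$ is coherent and linked, then $N_r\subseteq h_r^0$. If it is fully linked, then $N_r$ is empty.
\end{lemma}
\begin{proof}
Suppose first that every petal of $t$ and of the outer vertices of $\varphi$ has at least two flags. Enlarge $G(\varphi)$ as follows. For every flag of $r$ add a new node, and join it to the image of this flag in the outer vertex that carries it. The result is a finite forest in which the valence of an old node is its number of flags. So only new nodes have valence less than two.

Choose a petal $\tau$ of $t$ and put $\rho=\varphi\tau$. Leave $\tau$ along two different edges and continue without turning back. We arrive at two new nodes. They are flags of $\rho$, so they give sections $a,b$ of $s_\rho$. By Lemma~\ref{lem:lifts}(2), the lifts $a\varphi$ and $b\varphi$ are given by the outer nodes to which these new nodes are attached. These outer nodes are distinct, since $\tau$ lies between them in a tree. So $\varphi$ is separated. This settles the fully linked case.

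Now let $P$ be linked and let $\varphi$ be non-constant. Write $\varphi=\bar\varphi\varepsilon$, where $\varepsilon:t\to\bar t$ substitutes the nullary upper vertices of $\varphi$ into $t$. Then $\bar t$ and all outer vertices of $\bar\varphi$ have positive arity, so $\bar\varphi$ is separated. The morphism $\varepsilon$ is an epimorphism, since precomposition with it keeps all outer vertices and only adds nullary ones. Hence $\varphi$ is separated.
\end{proof}

\section{Trivial fibrations}
\label{sec:trivial}

In this section $P$ is coherent and linked. We first treat trivial fibrations with a representable target, and then use them to construct a cylinder on every presheaf.

\begin{lemma}\label{lem:contraction}
Let $f:X\to h_r$ be a trivial fibration that is an isomorphism over $N_r$. Put $X^0=f^{-1}(h^0_r)$ and $\bar X=X\sqcup_{X^0}h^0_r$. Then the induced map $\bar f:\bar X\to h_r$ is a unital equivalence.
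\end{lemma}
\begin{proof}
Choose a section $\sigma$ of $f$. There are finitely many triples $(\rho_j,a_j,b_j)$, $1\leq j\leq m$, consisting of a petal of $r$ and two sections of its degeneracy. Let $K_j\subseteq X$ be the preimage of the equalizer of $a_j$ and $b_j$ in $h_r$. The intersection of all the $K_j$ is $f^{-1}(N_r)$, and on it $\sigma f$ is the identity. An empty intersection is understood to be $X$.

We construct endomorphisms $g_0=id,g_1,\dots,g_m$ of $X$ over $h_r$ such that $g_j$ agrees with $g_{j-1}$ on $K_j$ and with $\sigma f$ on $K_{j+1}\cap\dots\cap K_m$. By induction the two prescriptions for $g_j$ agree where both apply. They extend to $X$ because $f$ is a trivial fibration. In particular $g_m=\sigma f$.

Every $g_j$ induces an endomorphism $\bar g_j$ of $\bar X$. It suffices to show that $\bar g_{j-1}$ and $\bar g_j$ become homotopic once unital equivalences are inverted, for then $\sigma$ induces an inverse of $\bar f$.

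Let $s$ be the degeneracy at $\rho_j$. The sections $a_j,b_j$ induce sections $a,b:X\to s^*X$ of the projection, and they agree exactly on $K_j$. So $(a,b):X\sqcup_{K_j}X\to s^*X$ is a monomorphism. As $f$ is a trivial fibration, there is a map $H:s^*X\to X$ over $h_r$ with $Ha=g_{j-1}$ and $Hb=g_j$. Put
\[ C=s^*X\sqcup_{s^*X^0}h^0_r=(s^*X\sqcup_{s^*X^0}X^0)\sqcup_{X^0}h^0_r. \]
The subpresheaf $X^0$ contains all elements of $X$ over nullary operations. By Corollary~\ref{crl:collapse}, the projection $C\to\bar X$ is therefore a unital equivalence. The maps $a$ and $b$ induce two sections $\bar a,\bar b$ of it, which thus become homotopic. Since $H$ lies over $h_r$, it induces a map $\bar H:C\to\bar X$, and we have $\bar H\bar a=\bar g_{j-1}$ and $\bar H\bar b=\bar g_j$.
\end{proof}

Call a map of presheaves a \emph{$0$-bijection} if it is bijective at every nullary operation.

\begin{theorem}\label{thm:trivial-fibrations}
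Let $P$ be coherent and linked. Let $f:X\to Y$ be a $0$-bijection with the right lifting property with respect to the monomorphisms that are $0$-bijections. Then $f$ is a unital equivalence.
\end{theorem}
\begin{proof}
The hypothesis is stable under base change, so we may assume that $Y=h_r$. By Lemma~\ref{lem:constant}, the map $h_r^0=k_!k^*h_r\cong k_!k^*X\to X$ is a section of $f$ over $h^0_r$. It extends to a section $\sigma$ of $f$. Let $X^c\subseteq X$ be the subpresheaf generated by the elements over nullary operations. The map $\sigma f$ fixes these elements, so it is the identity on $X^c$.

Define a presheaf $\Cyl(X)$ by
\[ \Cyl(X)(t)=\{(x,S)\mid x:h_t\to X,\ \ x^{-1}(X^c)\subseteq S\subseteq h_t\}, \]
where $S$ runs over subpresheaves. Let $p:\Cyl(X)\to X$ be the projection. A lift along $p$ of a map $B\to X$ is a subpresheaf of $B$ containing the preimage of $X^c$. Such a subpresheaf of $A\subseteq B$ extends to $B$: take its union with the preimage of $X^c$ in $B$. So $p$ is a trivial fibration. It is an isomorphism over $X^c$.

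Every map $h_t\to X$ sends $h_t^0$ into $X^c$. The base change of $p$ along it is therefore a trivial fibration that is an isomorphism over $h_t^0$. By Lemmas~\ref{lem:separation} and~\ref{lem:contraction} this base change is a unital equivalence. Hence $p$ is a unital equivalence.

The choices $S=h_t$ and $S=x^{-1}(X^c)$ give two sections of $p$, which agree exactly on $X^c$. So $X\sqcup_{X^c}X\to\Cyl(X)$ is a monomorphism and a $0$-bijection. The square
\begin{center}
\begin{tikzcd}[column sep=large]
X\sqcup_{X^c}X \arrow[r,"{(id,\,\sigma f)}"] \arrow[d] & X \arrow[d,"f"] \\
\Cyl(X) \arrow[r,"fp"] & Y
\end{tikzcd}
\end{center}
has a lift. Thus $\sigma f$ becomes homotopic to the identity once unital equivalences are inverted.
\end{proof}

The condition on flags is needed, even for coherent operads.

\begin{proposition}\label{prp:sharp}
Let $P$ be a coherent operad, not assumed linked. Suppose that $t$ is an operation of positive arity, each of whose petals has exactly one flag. Then the conclusion of Theorem~\ref{thm:trivial-fibrations} fails for $\Cyl(h_t)\to h_t$.
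\end{proposition}
\begin{proof}
For every $\varphi:t\to r$ and every petal $\rho$ of $r$, all inner nodes of the tree $\Theta(\varphi,\rho)$ have valence one. So this tree has exactly one outer node. By Lemma~\ref{lem:lifts}(1), the functor $\Hom(t,-)$ inverts degeneracies. Hence so does the presheaf $Z=\{0,1\}^{\Hom(t,-)}$. Both $r'\to r'\circ_y\pi$ and $out:id_d\to\pi$ are degeneracies, so $Z$ is unital. But $\Map(X,Z)=\{0,1\}^{X(t)}$, and $\Cyl(h_t)$ has at least two elements over $id_t$.
\end{proof}

For example, the operad of monoids with a chosen element $z$ is coherent, with $\Pi$ consisting of the unit, and the operation $x\mapsto zxz$ is of this kind.

\section{Model structures}
\label{sec:model}

We deduce the two main results. In this section $\D$ is an accessible reflective subcategory of $\PT$, with reflector $L$. A \emph{$\D$-equivalence} is a map inverted by $L$. If all objects of $\D$ are unital, then unital equivalences are $\D$-equivalences.

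\subsection{Reduced presheaves and homotopy algebras}

\begin{theorem}\label{thm:algebras}
Let $P$ be coherent and linked. Suppose that the objects of $\D$ are unital and take contractible values on nullary operations. Then the category of reduced presheaves of sets on $\Tw(P)$ has a left proper combinatorial model structure whose cofibrations are the monomorphisms and whose weak equivalences are the $\D$-equivalences. Its underlying $\infty$-category is $\D$.

In particular, reduced presheaves of sets on $\Tw(P)$ model $\Alg_P(\Sp)$.
\end{theorem}
\begin{proof}
Let $f:X\to Y$ be a map of reduced presheaves with the right lifting property with respect to monomorphisms of reduced presheaves. It is a $0$-bijection. Let $A\to B$ be a monomorphism and a $0$-bijection of arbitrary presheaves. Its pushout along any map $A\to X$ is a monomorphism of reduced presheaves, so $f$ has the lifting property with respect to $A\to B$. By Theorem~\ref{thm:trivial-fibrations}, $f$ is a $\D$-equivalence, and Lemma~\ref{lem:formal} applies.

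For the last statement let $\D$ consist of the single-object Segal presheaves, and use Propositions~\ref{prp:unital} and~\ref{prp:algebras}.
\end{proof}

In this last case $L(h_t)$ is the free algebra $F(t)$ on the inputs of $t$. So a reduced presheaf $X$ presents the algebra $\colim_{h_t\to X}F(t)$, and the theorem says in particular that every $P$-algebra in spaces arises in this way. It applies to all operads of Section~\ref{sec:prelim}. For instance, homotopy coherent PROPs, with their scalars, are modelled by reduced presheaves of sets on the twisted arrow category of the operad of PROPs.

\subsection{Arbitrary presheaves and completeness}

Let $E$ be the presheaf of sets given by $E(t)=\{0,1\}^{\Pet(t)}$.

\begin{definition}
A presheaf $Z\in\PT$ is \emph{complete} if the map $Z(q)\to\Map(h_q\times E,Z)$ is an equivalence for every nullary operation $q$.
\end{definition}

\begin{theorem}\label{thm:many}
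Let $P$ be coherent and fully linked. Suppose that the objects of $\D$ are unital and complete. Then the category of presheaves of sets on $\Tw(P)$ has a left proper combinatorial model structure whose cofibrations are the monomorphisms and whose weak equivalences are the $\D$-equivalences. Its inclusion into simplicial presheaves, with the localization of the injective model structure that presents $\D$, is a left Quillen equivalence.

In particular, this holds for complete Segal presheaves and for complete 2-Segal presheaves.
\end{theorem}
\begin{proof}
A map $B\to E$ is a choice of a subset of $B(\pi)$ for every $\pi\in\Pi$. So $E\to *$ is a trivial fibration, and hence so is $f:X=h_r\times E\to h_r$.

In the notation of Lemma~\ref{lem:contraction} we have $X^0=h^0_r\times E$. By Lemma~\ref{lem:constant} and completeness, $X^0\to h^0_r$ is a $\D$-equivalence. So is its pushout $X\to\bar X$. By Lemma~\ref{lem:separation} the presheaf $N_r$ is empty, so $\bar X\to h_r$ is a unital equivalence by Lemma~\ref{lem:contraction}. Thus $f$ is a $\D$-equivalence. It follows that $Y\times E\to Y$ is a $\D$-equivalence for every presheaf $Y$.

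Every operation has a petal, so the two constant functions give a monomorphism $Y\sqcup Y\to Y\times E$. Let $g:Y\to Y'$ be a trivial fibration with a section $\sigma$. Then $(id,\sigma g):Y\sqcup Y\to Y$ extends to $Y\times E$. So $L(\sigma g)$ is homotopic to the identity, and $g$ is a $\D$-equivalence.

Now Lemma~\ref{lem:formal} applies. The inclusion into simplicial presheaves is a left adjoint that preserves cofibrations and weak equivalences, and it induces the equivalence of that lemma. The last statement follows from Proposition~\ref{prp:unital}.
\end{proof}

\begin{remark}
Completeness cannot be omitted. The maps $h_q\times E\to h_q$ are trivial fibrations, so they are weak equivalences in every model structure whose cofibrations are monomorphisms.
\end{remark}

\begin{example}
For $P=uAs$ the presheaf $E$ is the nerve of the free isomorphism. Theorem~\ref{thm:many} then says that simplicial sets model complete Segal spaces, as in \cite{JT}, and that they model complete 2-Segal spaces, as in \cite{Feller}. For $P=sOp$ the presheaf $h_q\times E$ is the same nerve, regarded as a dendroidal set. We obtain the comparison of \cite{CM} between dendroidal sets and complete dendroidal Segal spaces, with all monomorphisms as cofibrations. The theorem gives both the Segal and the 2-Segal comparison for every other operad of Example~\ref{ex:graphs}.
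\end{example}

\appendix
\section{From trivial fibrations to model structures}
\label{sec:appendix}

The following lemma is formal. For the category of all presheaves it belongs to Cisinski's theory of localizers \cite{Cisinski}.

\begin{lemma}\label{lem:formal}
Let $P$ be any operad, and let $L:\PT\to\D$ be an accessible localization. Let $\C$ be the category of all presheaves of sets on $\T$, or the category of reduced ones. In the second case assume that the objects of $\D$ take contractible values on nullary operations. Let $W$ be the class of $\D$-equivalences in $\C$.

Suppose that $W$ contains every map with the right lifting property with respect to the monomorphisms of $\C$. Then $\C$ has a left proper combinatorial model structure with the monomorphisms as cofibrations and with $W$ as weak equivalences, and $L$ induces an equivalence $\C[W^{-1}]\simeq\D$.
\end{lemma}
\begin{proof}
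The category $\C$ is locally presentable, and its connected colimits are computed objectwise. Every monomorphism in $\C$ is a transfinite composite of inclusions that add one generator. Each of these is a pushout of a monomorphism between objects of bounded cardinality. So the monomorphisms are generated by a set.

We use Smith's theorem \cite[Theorem 1.7, Propositions 1.15 and 1.18]{Beke}. It requires that $W$ be accessible, be closed under retracts and two-out-of-three, and contain the maps with the right lifting property with respect to cofibrations, and that the cofibrations in $W$ be closed under pushouts and transfinite composites. The class $W$ is the preimage, under an accessible functor, of the weak equivalences of a combinatorial model structure on simplicial presheaves. This gives accessibility and the first two closure properties. Pushouts along monomorphisms and transfinite composites are colimits in $\PT$. This gives the remaining closure properties, and also left properness.

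Let $\gamma:\C\to\C[W^{-1}]$ be the localization. The functor $L$ induces a conservative functor $U:\C[W^{-1}]\to\D$. The initial object $I$ of $\C$ is $\emptyset$ or $k_!(*)$, and in both cases $L(I)$ is initial. Homotopy pushouts in $\C$ are computed by pushouts along monomorphisms, and homotopy coproducts by wide pushouts of monomorphisms with source $I$. Both are colimits in $\PT$. So $U$ preserves pushouts and coproducts, and hence all colimits.

Let $c(t)$ be $h_t$ in the first case and $h_t\sqcup_{h_t^0}k_!(*)$ in the second. Then $\Hom_\C(c(t),X)=X(t)$. The map $h_t\to c(t)$ is a $\D$-equivalence: in the second case Lemma~\ref{lem:constant} shows that both $h^0_t$ and $k_!(*)$ have contractible spaces of maps to every object of $\D$.

Let $H:\PT\to\C[W^{-1}]$ be the colimit preserving extension of $\gamma c$. Then $UH\simeq L$. Since $U$ is conservative, $H$ inverts $\D$-equivalences. So it induces $\bar H:\D\to\C[W^{-1}]$ with $U\bar H\simeq id$.

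For $X\in\C$ the maps $c(t)\to X$ give a natural map
\[ H(X)=\colim_{h_t\to X}\gamma c(t)\longrightarrow\gamma X. \]
Its image under $U$ is the equivalence $\colim L(h_t)\to L(X)$, so it is an equivalence. Thus $\bar HU\gamma\simeq\gamma$, and therefore $\bar HU\simeq id$.
\end{proof}

\begin{thebibliography}{HTLS}

\bibitem[Ara]{Ara} D.~Ara, \emph{Higher quasi-categories vs higher Rezk spaces}, J. K-Theory 14 (2014), 701--749.

\bibitem[Bek]{Beke} T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 447--475.

\bibitem[Bur]{Burkin} S.~Burkin, \emph{Twisted arrow categories, operads and Segal conditions}, arXiv:2105.11613.

\bibitem[CH]{CH} H.~Chu and R.~Haugseng, \emph{Homotopy-coherent algebra via Segal conditions}, Adv. Math. 385 (2021), 107733.

\bibitem[Cis]{Cisinski} D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque 308 (2006).

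\bibitem[CM]{CM} D.-C.~Cisinski and I.~Moerdijk, \emph{Dendroidal Segal spaces and $\infty$-operads}, J. Topol. 6 (2013), 675--704.

\bibitem[DH]{DH} B.~Doherty and P.~Hackney, \emph{Models for cyclic infinity operads}, preprint, 2025.

\bibitem[Fel]{Feller} M.~Feller, \emph{Quasi-2-Segal sets}, Tunis. J. Math. 5 (2023).

\bibitem[Hac]{Hackney} P.~Hackney, \emph{Segal conditions for generalized operads}, arXiv:2208.13852.

\bibitem[HTLS]{HL} C.~Ho Thanh and C.~Leena Subramaniam, \emph{Opetopic algebras III: presheaf models of homotopy-coherent opetopic algebras}, arXiv:2001.07924.

\bibitem[JT]{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007), 277--326.

\bibitem[Lur1]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur2]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Rez]{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001), 973--1007.

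\end{thebibliography}

\end{document}
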